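\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ntn}[theorem]{Notation}
\newcommand{\ns}{\mathsf{NSPACE}}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}

\title{EDT0L solutions to equations in quasilinear and logarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a group that is virtually a direct product of hyperbolic groups, an EDT0L system for the solutions to a system of equations and inequations of length $n$ can be constructed in $\ns(n\log n)$. Emptiness and finiteness of the solution set can be decided in the same space. This lowers the bound $\ns(n^4\log n)$ to the one known for free groups, and is new already for hyperbolic groups and virtually free groups. An EDT0L system with a slightly larger alphabet can be constructed in deterministic logarithmic space. We also give a finitely generated group with decidable Diophantine problem that has index two in a group with undecidable conjugacy problem.
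\end{abstract}

\maketitle

\section{Introduction}

Ciobanu, Diekert and Elder proved that the solutions to a system of equations of length $n$ in a free group form an EDT0L language, and that an EDT0L system for it can be constructed in $\ns(n\log n)$ \cite{CDE15,CDE16}. The same bound holds in right-angled Artin groups \cite{DJKT}. Other extensions have needed more space. Diekert and Elder obtained $\ns(n^2\log n)$ for virtually free groups \cite{DE}. Ciobanu and Elder obtained $\ns(n^2\log n)$ for torsion-free hyperbolic groups, and $\ns(n^4\log n)$ for all hyperbolic groups \cite{CE}.

Levine showed that having EDT0L solutions passes to direct products, wreath products with finite groups, and finite index subgroups. Using a structure theorem of Ciobanu, Holt and Rees \cite{CHR}, Levine deduced the bound $\ns(n^4\log n)$ for groups that are virtually direct products of hyperbolic groups, and $\ns(n^2\log n)$ for dihedral Artin groups \cite[Theorem A and Section 7]{Lev}. Our main result improves all of the bounds that exceed $n\log n$.

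\begin{thmA}
Let $G$ be virtually a direct product of hyperbolic groups, and let $\Sigma$ be any finite generating set. There is a regular quasigeodesic normal form over $\Sigma$ for which the following hold, given a system of equations and inequations of length $n$ in $G$.
\begin{enumerate}
\item The solution language is accepted by an EDT0L system with $O(n)$ letters that is constructible in $\ns(n\log n)$.
\item Whether the solution set is empty, finite or infinite is decidable in $\ns(n\log n)$.
\item The solution language is accepted by an EDT0L system with $O(n\log n)$ letters that is constructible in deterministic space $O(\log n)$.
\end{enumerate}
If $G$ is hyperbolic, then any regular quasigeodesic normal form can be used.
\end{thmA}

Part (3) brings the cost of constructing an EDT0L system, which is the quantity measured in \cite{Lev}, down to the smallest of the standard space bounds. It does not give a faster test for emptiness, since the system it produces has a space-bounded computation built into it. The algorithmic gain is in (1) and (2).

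The exponent $4$ in \cite{CE,Lev} comes from two quadratic losses, and we remove both. The first arises from twisted word equations, which are used to handle torsion. These were shown to be decidable by Dahmani and Guirardel \cite{DG}; see also \cite{LS}. The bound in \cite{DE} comes from a twisted version of recompression. We instead reduce twisted equations to untwisted ones with a linear increase in length. The tool is a two-sided version of the move-to-front code from data compression \cite{BSTW}.

The second loss arises from the canonical representatives of Rips and Sela \cite{RS}, which leave an error of size $O(n)$ in each of $n$ triangles. Globally stable cylinders would avoid this. Petyt, Spriano and Zalloum constructed them for residually finite hyperbolic groups \cite{PSZ}, but a hyperbolic group that is not residually finite has been announced \cite{OAI}. We cut off Mineyev's homological bicombing \cite{Min} at a random level, and obtain cylinders whose error is bounded on average in every hyperbolic group. Lazarovich previously used this bicombing in place of stable cylinders to prove finite index rigidity \cite{Laz}.

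It is natural to ask whether Theorem A holds for every regular quasigeodesic normal form; changing the normal form is discussed at the end of \cite{Lev}. We show that it does not (Proposition \ref{badnf}). One may also ask whether the step to a finite index overgroup can be made for arbitrary groups. For decidability of the Diophantine problem, this question is raised in \cite{CHR} and recorded as open in \cite{GL}. The answer is negative.

\begin{thmB}
There is a finitely generated group $G$ with a subgroup $H$ of index two such that:
\begin{enumerate}
\item satisfiability of systems of equations in $H$ is decidable in $\ns(n\log n)$, and for each system one can construct an EDT0L language whose words represent exactly its solutions;
\item the conjugacy problem in $G$, and hence the Diophantine problem in $G$, is undecidable.
\end{enumerate}
\end{thmB}

Collins and Miller proved the analogous result with the conjugacy problem on both sides \cite{CM}. The languages in Theorem B(1) may contain several words for one solution. We do not settle whether EDT0L solutions with respect to a normal form pass to finite index overgroups.

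Section \ref{prelim} contains the preliminaries, including the notion of reduction used throughout. Section \ref{systems} converts a reduction to word equations into EDT0L systems. Sections \ref{twisted}, \ref{hyp} and \ref{ext} give such reductions for twisted equations, hyperbolic groups and extensions, respectively. Theorem A is proved in Section \ref{vdp}, and Theorem B in Section \ref{over}.

\begin{ntn}
Functions are written on the left. The empty word is $\varepsilon$, and $\Sigma^\pm=\Sigma\cup\Sigma^{-1}$. Groups and alphabets of constants are fixed, and implied constants may depend on them.
\end{ntn}

\section{Preliminaries}\label{prelim}

\subsection{Rational functions}
A \emph{transducer} is a finite automaton in which each edge reads at most one letter of an alphabet $A$, and writes a word over an alphabet $B$. A \emph{rational function} is a partial function $A^*\to B^*$ whose graph is accepted by a transducer. Rational functions are closed under composition, and images and preimages of regular languages under them are regular. The input and output of a transducer can be restricted to regular languages. See \cite{Ber} for these facts.

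\subsection{Group equations and word equations}
A \emph{normal form} for a group $G$ over a finite generating set $\Sigma$ is a map $\eta\colon G\to(\Sigma^\pm)^*$ such that $\eta(g)$ represents $g$. It is \emph{regular} if $\eta(G)$ is regular, and \emph{quasigeodesic} if $|\eta(g)|\le\lambda|g|_\Sigma+\lambda$ for some constant $\lambda$. If both hold, then the words $\eta(g)$ label uniform quasigeodesics. This is because every subword extends, by words of bounded length, to a member of $\eta(G)$.

A \emph{system} in $G$ consists of variables $X_1,\dots,X_m$, equations $w=1$, inequations $w\ne1$, and \emph{constraints} $\eta(X_i)\in R$. Here $w$ is a word in the generators, the variables and their inverses. The languages $R$ are always drawn from a fixed finite family of regular languages. The \emph{length} $n$ of a system is $m$ plus its number of symbols, so it can be stored in $O(n\log n)$ bits. Its \emph{solution language} is
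\[
\{\eta(g_1)\#\cdots\#\eta(g_m)\mid (g_1,\dots,g_m)\text{ is a solution}\}.
\]
These definitions make sense for any injective map $\eta$ from $G$ to a free monoid. The \emph{Diophantine problem} asks whether a given system of equations has a solution.

Let $A$ be an alphabet with an involution $a\mapsto\bar a$, extended to words by $\overline{uv}=\bar v\bar u$. A system of \emph{word equations} has variables ranging over $A^*$. It consists of equalities between words in the letters, the variables $X$ and their images $\bar X$, together with constraints $X\in R$ as above. In \emph{twisted} word equations we also allow $f(X)$, where $f$ is a permutation of $A$ applied letter by letter. Lengths and solution languages are defined as for groups.

\subsection{Space complexity and EDT0L languages}
An object is \emph{constructible in $\ns(f)$} if it is printed by a non-deterministic machine with a write-only output tape and $O(f(n))$ work space. Some run must succeed, and all successful runs must print the same output. For $f(n)=n\log n$, the output has length $2^{O(n\log n)}$. Any one of its symbols can therefore be recomputed on demand within the same space.

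An \emph{EDT0L system} consists of a terminal alphabet, a finite alphabet $C$ containing it, a start word in $C^*$, and a finite automaton called the \emph{control}. The edges of the control are labelled by endomorphisms of $C^*$, called \emph{tables}. Each accepting path produces a word, by applying its tables in order to the start word. The system accepts those produced words that are terminal. We call it \emph{clean} if all produced words are terminal.

\begin{theorem}[{\cite[Theorem 2]{CDE15}; see also \cite{CDE16,DJKT}}]\label{CDE}
Consider a system of word equations of length $n$, with involution and constraints, and a subset of its variables. The language of values taken by these variables in solutions is accepted by a clean EDT0L system with $O(n)$ letters and a one-letter start word. This system is constructible in $\ns(n\log n)$.
\end{theorem}

The bound on the number of letters is part of the construction in the cited papers.

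\subsection{Reductions}
A \emph{problem} is a collection of systems of one of the above kinds, with the group or alphabet and the family of constraints fixed. We regard solutions as tuples of words.

\begin{dfn}
A problem $\mathcal P$ \emph{reduces} to a problem $\mathcal Q$ if there are a rational function $\tau$, a constant $c$, and an algorithm running in polynomial time and space $O(n\log n)$ with the following property. Given $\E\in\mathcal P$ of length $n$ with variables $X_1,\dots,X_m$, and given $\gamma\in\{0,1\}^{cn}$, it returns $\E_\gamma\in\mathcal Q$ of length $O(n)$ whose variables include $X_1,\dots,X_m$. The solutions to $\E$ are exactly the tuples
\[
(\tau(w_1),\dots,\tau(w_m)),
\]
where $(w_1,\dots,w_m)$ ranges over the values of $X_1,\dots,X_m$ in solutions to the systems $\E_\gamma$. We require $\tau$ to be defined on all these values.
\end{dfn}

Reductions compose. Often we replace each equation by one of a fixed finite list of systems in additional variables, and then $\gamma$ records the choices. Invalid choices return an unsatisfiable system.

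\begin{dfn}
An equation is \emph{triangular} if it has the form $XY=Z$, where $X,Y,Z$ are variables. The pair $(G,\eta)$ is \emph{encodable} if systems of triangular equations in $G$, without constraints, reduce to word equations over some alphabet with some finite family of constraints.
\end{dfn}

\begin{lem}\label{triang}
If $(G,\eta)$ is encodable, then systems of equations, inequations and constraints in $G$ reduce to word equations.
\end{lem}

\begin{proof}
Introduce a variable for each letter and each prefix of each word in the system. This gives a system of linear length consisting of triangular equations and conditions $X=1$, $X\ne1$ and $X=s$ with $s$ a generator. These conditions are constraints, as $\eta$ is injective. Reduce the triangular equations, and replace each constraint $\eta(X)\in R$ by $X\in\tau^{-1}(R)$.
\end{proof}

\section{EDT0L systems from reductions}\label{systems}

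We first apply a rational function to an EDT0L language while keeping track of space and of the size of the alphabet. The construction refines the usual one for intersecting with a regular language, as in \cite[Section 3]{CE}.

\begin{proposition}\label{quasilinear}
Suppose a problem reduces to word equations. Then its solution languages are accepted by clean EDT0L systems with $O(n)$ letters, constructible in $\ns(n\log n)$. Emptiness and finiteness are decidable in $\ns(n\log n)$.
\end{proposition}

\begin{proof}
Extend $\tau$ to act separately on the words between the letters $\#$. Fix a transducer for it with one initial state $p_-$ and one final state $p_+$, in which every state lies on an accepting path. Let $\mu(u)$ be the set of pairs $(p,q)$ such that some path from $p$ to $q$ reads $u$. Composing relations gives $\mu(uv)=\mu(u)\mu(v)$, so $\mu$ maps onto a fixed finite monoid $\mathcal M$. If $(p,q)\in\mu(u)$, then all paths from $p$ to $q$ that read $u$ write the same word $\tau_{pq}(u)$. To see this, extend them by a common prefix and suffix to accepting paths, and use that $\tau$ is a function.

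Apply Theorem \ref{CDE} to each $\E_\gamma$ and the variables of $\E$. By renaming and adding unused letters, we may assume that the resulting systems share an alphabet $C$ of size $O(n)$ and a start letter $c_0$. Let $e$ be the endomorphism that erases non-terminal letters.

The new system has a start letter, the output letters of $\tau$, and letters $[p,c,q]$ for $c\in C$ and states $p,q$. Besides an initial and a final state, its control has states $(\gamma,s,\nu)$. Here $s$ is a control state for $\E_\gamma$, and $\nu\colon C^*\to\mathcal M$ is a homomorphism. The edges are as follows.
\begin{itemize}
\item If $s$ is initial and $(p_-,p_+)\in\nu(c_0)$, an edge from the initial state to $(\gamma,s,\nu)$ replaces the start letter by $[p_-,c_0,p_+]$.
\item If $h$ labels an edge from $s$ to $s'$ and $\nu=\nu'h$, there is an edge from $(\gamma,s,\nu)$ to $(\gamma,s',\nu')$. Let $(p,q)\in\nu(c)$ and $h(c)=d_1\cdots d_k$. If $k\geq1$, choose the lexicographically first sequence $p=p_0,\dots,p_k=q$ with $(p_{i-1},p_i)\in\nu'(d_i)$, and send $[p,c,q]$ to $\prod_i[p_{i-1},d_i,p_i]$. If $k=0$, send it to $\tau_{pq}(\varepsilon)$.
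\item If $s$ is final and $\nu=\mu e$, an edge from $(\gamma,s,\nu)$ to the final state sends $[p,c,q]$ to $\tau_{pq}(e(c))$ whenever $(p,q)\in\nu(c)$.
\end{itemize}
All other letters are fixed.

Take an accepting path of the old control, and a point on it. Let $u_c$ be the image of $c$ under the remaining tables followed by $e$. The only possible choice of $\nu$ at this point is $\nu(c)=\mu(u_c)$. By backward induction, the remaining new tables send $[p,c,q]$ to $\tau_{pq}(u_c)$ whenever $(p,q)\in\nu(c)$. The new system is therefore clean and accepts the solution language. Its states take $O(n\log n)$ bits, since $\gamma$ and $\nu$ take $O(n)$ bits. Its tables are printed by scanning the old ones. This proves the first claim, and emptiness is a reachability question in the control.

For finiteness, add two sets of letters to each state. The set $P$ consists of the letters in the current word, and is updated forwards. The set $S$ consists of the letters that the rest of the path does not erase, and is guessed and checked in the same way as $\nu$. The number of occurrences of letters of $S$ never decreases, and ends as the length of the produced word. It increases on an edge exactly when some letter of $P$ is sent to a word with at least two occurrences of letters of the new $S$. So the language is infinite if and only if such an edge lies on a cycle of an accepting path. This is again a reachability question, and $\ns(n\log n)$ is closed under complement.
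\end{proof}

Jones and Skyum used L-systems to simulate space-bounded machines \cite{JS}. We use this idea to make an EDT0L system compute its own control.

\begin{proposition}\label{logspace}
Suppose a problem reduces to word equations. Then its solution languages are accepted by EDT0L systems with $O(n\log n)$ letters, constructible in deterministic space $O(\log n)$. The control automaton is fixed, and its tables depend only on $n$.
\end{proposition}

\begin{proof}
Let $c_0,\dots,c_{N-1}$ be the letters of the system from Proposition \ref{quasilinear}. We may assume that $N$ is a fixed multiple of $n$, that $c_0$ is the start letter, and that the terminals have fixed indices. Take letters $x_i,y_i$ for $i\in\mathbb Z/N$, and the four tables
\[
\alpha\colon x_i\mapsto x_{i-1},\qquad \beta\colon y_i\mapsto y_{i-1},\qquad
\zeta\colon x_0\mapsto y_0x_0,\qquad \xi\colon x_i\mapsto\varepsilon,\ y_i\mapsto x_i .
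\]
Applying $\alpha^i,\beta^j,\zeta,\alpha^{N-i},\beta^{N-j}$ in this order sends $x_i$ to $y_jx_i$ and fixes all other letters. Let $h$ be any endomorphism. Do this for each $i$ and each successive letter $c_j$ of $h(c_i)$, and then apply $\xi$. The result acts on the $x_i$ as $h$ acts on the $c_i$.

There is thus a fixed non-deterministic one-tape machine that, started on $\E$, guesses an accepting path in the control and issues the corresponding instructions $\alpha,\beta,\zeta,\xi$. It needs at most $s$ cells, where $s$ is a fixed multiple of $n\lceil\log_2(n+1)\rceil$.

Represent its tape by letters $(i,a)$, where $a$ is a tape symbol and $i\in\mathbb Z/s$ is its position relative to the head. Add a non-terminal letter $\dagger$ that every table fixes. A move that reads $a$, writes $b$ and shifts the head by $d$ is the table
\[
(0,a)\mapsto(-d,b),\qquad (0,a')\mapsto\dagger\quad(a'\ne a),\qquad (i,a'')\mapsto(i-d,a'')\quad(i\ne0).
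\]
The start word is $x_0$ followed by the initial tape. The control is the finite state diagram of the machine, with its moves and instructions as labels. On acceptance, a last table erases the tape letters and sends $x_i$ to $c_i$ if $c_i$ is terminal, and to $\dagger$ otherwise.

A path that misreads the tape produces $\dagger$, and is discarded. The other accepting paths are the successful runs of the machine, so the accepted language is correct. The start word and the tables can be printed using a bounded number of counters of size $O(\log n)$.
\end{proof}

\section{Twisted word equations}\label{twisted}

The idea of this section is to record a word by its pattern of repeated letters. This pattern does not change when the alphabet is permuted.

\begin{proposition}\label{untwist}
Twisted word equations reduce to word equations.
\end{proposition}

\begin{proof}
Let $A$ be the alphabet. By adding variables, we may assume that the system consists of constraints and equations
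\[
Z=XY,\qquad Y=X^{\mathrm{rev}},\qquad Y=f(X),
\]
where $X^{\mathrm{rev}}$ is the reversal of $X$. Indeed, the involution on words is reversal followed by a permutation of $A$.

Let $w=a_1\cdots a_k$. If $a_i$ does not occur before position $i$, put $\lambda_i=a_i$. Otherwise let $\lambda_i$ be the number of distinct letters strictly between position $i$ and the previous occurrence of $a_i$. Define $\rho_i$ in the same way, looking to the right. Set
\[
\kappa(w)=(\lambda_1,\rho_1)\cdots(\lambda_k,\rho_k).
\]
This is a word over $B=(A\sqcup\{0,\dots,|A|-1\})^2$. Give $B$ the involution that swaps the two entries.

A finite automaton reading $w$ can store the letters seen so far, listed from most to least recently seen. If $a_i$ is in this list, then $\lambda_i$ is the number of letters ahead of it. So the automaton can check the $\lambda_i$, and the reversed automaton can check the $\rho_i$. Hence the graph of $\kappa$ is accepted by a transducer. The same list recovers $a_i$ from $\lambda_i$, so $\kappa$ is injective and $\tau=\kappa^{-1}$ is a rational function. Constrain each variable to lie in $\kappa(A^*)$, and replace each constraint $R$ by $\kappa(R)$.

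Reversal is expressed by $\kappa(w^{\mathrm{rev}})=\overline{\kappa(w)}$. For the other equations, call a letter of $B$ \emph{marked} if one of its entries lies in $A$. Each $\kappa(w)$ has at most $2|A|$ marked letters. Write
\begin{equation}\label{skeleton}
\kappa(u)=P_0b_1P_1\cdots b_kP_k,\qquad \kappa(v)=Q_0c_1Q_1\cdots c_lQ_l,
\end{equation}
where the $b_i$ and $c_j$ are marked, and the $P_i$ and $Q_j$ contain no marked letters. Then
\begin{equation}\label{twist}
\kappa(f(u))=P_0f(b_1)P_1\cdots f(b_k)P_k,
\end{equation}
where $f$ acts on entries in $A$ and fixes numerical entries.

In passing from $\kappa(u)\kappa(v)$ to $\kappa(uv)$, entries change only for letters $a$ that occur in both $u$ and $v$. The entry $\rho$ at the last $a$ in $u$, and the entry $\lambda$ at the first $a$ in $v$, both become the number of distinct letters between these two positions. Those letters are the ones whose last occurrence in $u$ follows that of $a$, together with the ones whose first occurrence in $v$ precedes that of $a$. Both sets can be read from $b_1\cdots b_k$ and $c_1\cdots c_l$. Therefore
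\begin{equation}\label{concat}
\kappa(uv)=P_0b'_1P_1\cdots b'_kP_k\,Q_0c'_1Q_1\cdots c'_lQ_l,
\end{equation}
where the letters $b_i'$ and $c_j'$ depend only on $b_1\cdots b_k$ and $c_1\cdots c_l$.

There are finitely many choices for these two sequences. For each choice, \eqref{skeleton}, \eqref{twist} and \eqref{concat} are word equations in new variables $P_i,Q_j$, constrained to contain no marked letters. Each of the original equations is thus equivalent to a fixed finite disjunction of untwisted systems.
\end{proof}

We apply this to groups acting on trees, using the standard passage to twisted equations (compare \cite{DG,DE}). Let a group $V$ act on a locally finite tree $\T$ with finite stabilisers and finite quotient. Suppose that some vertex $o$ has trivial stabiliser. As $V$ is virtually free, it has a torsion-free normal subgroup $N$ of finite index. Then $\T$ covers the finite graph $\Gamma=N\backslash\T$. Let $A$ be the set of oriented edges of $\Gamma$, with reversal as the involution. The group $V/N$ permutes $A$. For $v\in V$, let $\omega(v)\in A^*$ be the image in $\Gamma$ of the geodesic from $o$ to $vo$. The map $\omega$ is injective.

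\begin{lem}\label{tree}
The pair $(V,\omega)$ is encodable.
\end{lem}

\begin{proof}
For a coset $k\in V/N$, the set $\omega(k)$ consists of the paths without backtracking between two fixed vertices of $\Gamma$. So $\omega(k)$ and $\omega(V)$ are regular. If $v\in k$, then $k(\omega(v'))$ is the image of the geodesic from $vo$ to $vv'o$. The geodesics between $o$, $vo$ and $vv'o$ form a tripod. Hence $vv'=v''$ implies that there are words $P,Q,R$ with
\[
\omega(v)=PQ,\qquad k(\omega(v'))=\bar QR,\qquad \omega(v'')=PR .
\]
Conversely, lifting these equations to $\T$ gives $vv'o=v''o$, and so $vv'=v''$. Choosing $k$ for each triangular equation gives a reduction to twisted word equations. Now apply Proposition \ref{untwist}.
\end{proof}

\section{Hyperbolic groups}\label{hyp}

Fix a hyperbolic group $G$ and a Cayley graph of $G$, with metric $d$.

\begin{theorem}[{\cite[Theorem 10]{Min}}]\label{mineyev}
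There are constants $D,\Theta$ and rational $1$-chains $q_{xy}$ in the Cayley graph, for $x,y\in G$, such that:
\begin{enumerate}
\item $\partial q_{xy}=y-x$, and $q_{xy}$ is supported within distance $D$ of a geodesic from $x$ to $y$;
\item $q_{gx,gy}=gq_{xy}$ for all $g\in G$, and $q_{yx}=-q_{xy}$;
\item $\|q_{xy}+q_{yz}+q_{zx}\|_1\le\Theta$ for all $x,y,z\in G$.
\end{enumerate}
\end{theorem}

Let $w_{xy}(v)$ be the sum of $|q_{xy}(e)|$ over the edges $e$ incident to $v$. Enlarge $D$ to a positive integer such that each vertex with $w_{xy}(v)>0$ is within $D$ of a vertex of every geodesic from $x$ to $y$. Let $M$ be the number of elements in a ball of radius $4D$. For $0<t<1/M$, define the \emph{cylinder}
\[
C_t(x,y)=\{x,y\}\cup\{v\in G\mid w_{xy}(v)>t\}.
\]
We slice these cylinders in the manner of Rips and Sela \cite{RS}, and view the slices as vertices of a graph, following Dahmani and Guirardel \cite{DG}.

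Fix $x,y,t$, and write $C=C_t(x,y)$. Call $|u|=d(x,u)$ the \emph{radius} of $u$. For $u,v$ within $D$ of a geodesic from $x$ to $y$, projecting to that geodesic gives
\begin{equation}\label{radial}
d(u,v)\le\big||u|-|v|\big|+4D .
\end{equation}
So at most $M$ such points have any given radius. If $0\le r<d(x,y)$ is an integer, the net flow of $q_{xy}$ out of the ball of radius $r$ about $x$ is $1$. Some vertex of radius $r$ therefore has $w_{xy}\ge1/M$. It follows that $C$ has a point of each radius $0,1,\dots,d(x,y)$.

Let $b_x(u,v)$ be the sign of $|u|-|v|$ if $d(u,v)>4D$, and $0$ otherwise. Define the \emph{height} of $u\in C$ by
\[
h(u)=\sum_{v\in C}b_x(u,v).
\]
The \emph{slices} $S_1,\dots,S_k$ of $C$ are the non-empty level sets of $h$, in order of increasing height.

Let $\K$ be the graph whose vertices are the non-empty subsets of $G$ of diameter at most $21D$. Two distinct vertices are adjacent if their union is also a vertex. Then $G$ acts on the locally finite graph $\K$ with finite stabilisers and finite quotient, and $g\mapsto\{g\}$ is a quasi-isometry.

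\begin{lem}\label{slices}
After merging equal consecutive terms, the sequence $\{x\},S_1,\dots,S_k,\{y\}$ is a path $p_t(x,y)$ in $\K$. These paths are quasigeodesics with constants independent of $x,y,t$. They satisfy $p_t(gx,gy)=gp_t(x,y)$, and $p_t(y,x)$ is the reverse of $p_t(x,y)$.
\end{lem}

\begin{proof}
We first show that, for $u,u'\in C$,
\begin{equation}\label{mono}
|u'|>|u|+8D\quad\Longrightarrow\quad h(u')>h(u).
\end{equation}
If $b_x(u,v)\ge0$, then $|v|\le|u|+4D$, and so $b_x(u',v)=1$. Thus $b_x(u',v)\ge b_x(u,v)$ for all $v$, with strict inequality for $v=u$. This proves \eqref{mono}.

Equivariance is clear. If $u,v\in C$ and $d(u,v)>4D$, then their projections to a geodesic from $x$ to $y$ are more than $2D$ apart. Hence $b_y(u,v)=-b_x(u,v)$. Swapping $x$ and $y$ therefore negates the height and reverses the slices.

By \eqref{radial} and \eqref{mono}, each slice has diameter at most $12D$. Points of $S_1$ have radius at most $8D$, so $\{x\}\cup S_1$ is a vertex of $\K$. The same holds at $y$ by symmetry. Let $u\in S_i$ and $u'\in S_{i+1}$. Then $|u|\le|u'|+8D$. Also $|u'|\le|u|+16D+1$, since otherwise a point of $C$ of radius $|u|+8D+1$ would have height strictly between $h(u)$ and $h(u')$. So $d(u,u')\le21D$, and we have a path.

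Finally, let $u\in S_i$ and $u'\in S_j$ with $i\le j$. The slices $S_i,\dots,S_j$ have all their radii in $[\,|u|-8D,\,|u'|+8D\,]$. Hence $j-i\le M(d(u,u')+16D+1)$, which gives the quasigeodesic bound.
\end{proof}

The next lemma is the source of the linear bound. Averages are taken over $t$ uniform in $(0,1/M)$.

\begin{lem}\label{average}
There are constants $L,K$ with the following property. For all $x,y,z\in G$, the loop $p_t(x,y)p_t(y,z)p_t(z,x)$ is a product, in $\pi_1(\K,\{x\})$, of at most $a_t(x,y,z)$ conjugates of loops of length at most $L$. Here $t\mapsto a_t(x,y,z)$ is a step function with average at most $K$.
\end{lem}

\begin{proof}
Work at the corner $x$. Let $C=C_t(x,y)$ and $C'=C_t(x,z)$, with heights $h$ and $h'$. Let
\[
\ell=\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big),
\]
and let $\Delta_x$ be the set of points of the symmetric difference $C\triangle C'$ with radius less than $\ell-D$.

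Every point of a geodesic from $y$ to $z$ has radius at least $\ell$. So if $|v|<\ell-D$, then $q_{yz}$ vanishes on the edges at $v$. Such a point lies in $\Delta_x$ only if $t$ lies between $w_{xy}(v)$ and $w_{xz}(v)$. By Theorem \ref{mineyev}(3), the average of $|\Delta_x|$ is at most
\begin{equation}\label{coarea}
M\sum_{|v|<\ell-D}|w_{xy}(v)-w_{xz}(v)|\le2M\Theta .
\end{equation}

For each integer $0\le r\le\ell$, choose $u_r\in C$ and $u'_r\in C'$ of radius $r$. Take them equal whenever $C$ and $C'$ have the same points of radius $r$. They lie within $2D$ of the points of radius $r$ on geodesics from $x$ to $y$ and from $x$ to $z$. By hyperbolicity, $d(u_r,u_r')$ is bounded. Join the slice of $C$ containing $u_r$ to the slice of $C'$ containing $u_r'$ by a geodesic in $\K$, which we call a \emph{rung}.

Do the same at $y$ and $z$, and cut the loop along all the rungs. This writes it as a product of conjugates of one loop at each corner, one loop between each two consecutive rungs, and a central hexagon. Some subpaths may be traversed backwards, which does not affect this identity. Each piece has bounded length, by Lemma \ref{slices} and \eqref{radial}. For the hexagon, note that the values of $\ell$ at the two ends of a side add up to the distance between those ends.

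It remains to count the non-trivial pieces. Call an integer $0\le r\le\ell-1$ \emph{good} if $C$ and $C'$ have the same points with radius in $[r-12D,\,r+1+12D]$. At most $(24D+2)|\Delta_x|+13D+2$ values of $r$ are not good.

Let $r$ be good, and put $J=[r-8D,\,r+1+8D]$. For each $v\in C\triangle C'$, the value $b_x(u,v)$ is the same for all $u$ with radius in $J$. Thus $h-h'$ is constant on the points of $C$ with radius in $J$. We have $u_r=u'_r$ and $u_{r+1}=u'_{r+1}$. By \eqref{mono}, every point of either cylinder whose height lies weakly between the heights of $u_r$ and $u_{r+1}$ has radius in $J$. So the two cylinders have the same slices, in the same order, from the slice of $u_r$ to the slice of $u_{r+1}$. Both rungs are constant paths, and the loop between them is trivial in $\pi_1$.

We can therefore take $a_t$ to be a constant multiple of $1+|\Delta_x|+|\Delta_y|+|\Delta_z|$, and apply \eqref{coarea}.
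\end{proof}

\begin{theorem}\label{hypenc}
If $G$ is hyperbolic and $\eta$ is a regular quasigeodesic normal form, then $(G,\eta)$ is encodable.
\end{theorem}

\begin{proof}
Let $\T$ be the universal cover of $\K$, and let $o$ be a vertex above $\{1\}$. Let $V$ be the group of all lifts of elements of $G$ to $\T$, and let $\pi\colon V\to G$ be the projection. Its kernel is $\pi_1(\K,\{1\})$. The action of $V$ has finite stabilisers and finite quotient, and the stabiliser of $o$ is trivial. We use $N$, $\Gamma$ and $\omega$ from Lemma \ref{tree}.

Let $s_t(g)\in V$ send $o$ to the end of the lift of $p_t(1,g)$ starting at $o$. Then $\pi s_t(g)=g$. There are finitely many $G$-orbits of loops of length at most $L$ in $\K$. So Lemma \ref{average} gives a finite set $\mathcal R\subseteq\ker\pi$ such that
\begin{equation}\label{lift}
s_t(g)\,s_t(g')\,s_t(gg')^{-1}\text{ is a product of at most }a_t(1,g,gg')\text{ conjugates in $V$ of elements of }\mathcal R .
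\end{equation}

We next find the rational function. Removing backtracks from $p_t(1,g)$ leaves a subsequence of its vertices. It therefore leaves a quasigeodesic with the constants of Lemma \ref{slices}. Fix a large integer $l$. Let $\mathcal L$ be the set of words $\omega(v)$ for which the image in $\K$ of the geodesic from $o$ to $vo$ is an $l$-local quasigeodesic with these constants. A path in $\Gamma$ determines its lift to $\T$ up to the action of $N$, which acts on $\K$ by isometries. So the local condition forbids finitely many subwords, and $\mathcal L$ is regular. It contains every $\omega(s_t(g))$. For large $l$, the local-to-global principle \cite[Chapter 3]{CDP} shows that its members give uniform quasigeodesics in $\K$.

Define $\tau$ on $\mathcal L$ by $\tau(\omega(v))=\eta(\pi(v))$. The paths given by $\omega(v)$ and $\eta(\pi(v))$ are uniform quasigeodesics with the same ends, so they asynchronously fellow travel at some bounded distance $R$. Consider the pairs $(p,g)$, where $p$ is a vertex of $\T$ whose image in $\K$ is within $R$ of $\{g\}$. These form finitely many $N$-orbits, which we take as the states of a transducer. Reading an edge of $\Gamma$ moves $p$ along its lift, and writing a generator multiplies $g$ on the right. The initial state is the orbit of $(o,1)$, and a state is final if $p$ lies above $\{g\}$. Restrict the input to $\mathcal L$ and the output to $\eta(G)$. The resulting transducer computes $\tau$.

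Now let $\E$ consist of $q$ triangular equations in $G$. Choose non-negative integers $k_1,\dots,k_q$ with sum at most $Kq$, and elements $r_{ij}\in\mathcal R$ for $1\le j\le k_i$. This choice takes $O(q)$ bits, writing the $k_i$ in unary. Replace the $i$th equation $XY=Z$ by the equation
\[
XY=\Big(\prod_{j=1}^{k_i}U_{ij}\,r_{ij}\,U_{ij}^{-1}\Big)Z
\]
in $V$, where the $U_{ij}$ are new variables. Constrain the original variables by $\mathcal L$. The new system has length $O(n)$, and $\pi$ maps its solutions to solutions of $\E$.

Conversely, fix a solution to $\E$. The sum of $a_t$ over its $q$ triangles has average at most $Kq$, so it is at most $Kq$ for some $t$. By \eqref{lift}, applying $s_t$ to the solution gives a solution to one of the new systems. We have reduced $\E$ to systems in $V$, and Lemmas \ref{tree} and \ref{triang} finish the proof.
\end{proof}

\section{Equations in extensions}\label{ext}

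We now show that encodability is preserved by the three constructions in \cite[Theorem A]{Lev}, using essentially the same normal forms. Throughout, $\diamond$ is a new letter.

\begin{proposition}\label{closure}
Let $(G,\eta_G)$ and $(H,\eta_H)$ be encodable, where $\eta_G$ and $\eta_H$ are regular quasigeodesic normal forms. Each of the following groups is encodable with respect to a regular quasigeodesic normal form:
\begin{enumerate}
\item $G\times H$;
\item $G\wr P$, where $P$ is a finite group acting on $\{1,\dots,k\}$;
\item any finite index subgroup of $G$, over any finite generating set.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Use the normal form $\eta_G(g)\eta_H(h)$ over disjoint generating sets. A triangular system splits into one system in each factor. Reduce these separately, with disjoint alphabets and variables, constraining each variable to its own alphabet. For each original variable add $X=X^G\diamond X^H$. Use the rational function $u\diamond v\mapsto\tau_G(u)\tau_H(v)$.

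(2) Write $(g_1,\dots,g_k;p)$ as $\eta_G(g_1)\cdots\eta_G(g_k)p$, using a separate copy of the generators for each coordinate. Choose the $P$-component $p_X$ of every variable $X$, and discard the choice if it violates an equation in $P$. Each equation $XY=Z$ becomes the $k$ triangular equations
\[
X^{(i)}Y^{(p_X^{-1}(i))}=Z^{(i)}
\]
in $G$. Reduce the resulting system, and add $X=X^{(1)}\diamond\cdots\diamond X^{(k)}\diamond p_X$. The rational function applies $\tau_G$ to each coordinate, writes the result in the appropriate copy of the generators, and then writes $p_X$.

(3) Membership in the subgroup is a constraint, so Lemma \ref{triang} applies. Fix a right transversal containing $1$. Let $s_1\cdots s_l$ represent an element of the subgroup, and let $t_i$ be the coset representative of $s_1\cdots s_i$. Replace each $s_i$ by a fixed word for $t_{i-1}s_it_i^{-1}$ in the chosen generators of the subgroup. This Schreier rewriting is a rational function. Composing it with $\eta_G$ gives the normal form, and composing it with $\tau_G$ gives the reduction.

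All three normal forms are regular. They are quasigeodesic because word length is additive in direct products, and the inclusion of a finite index subgroup is a quasi-isometry.
\end{proof}

The next lemma uses the same passage to linear equations as \cite{EL}.

\begin{lem}\label{abelian}
Every finitely generated virtually abelian group is encodable with respect to a regular quasigeodesic normal form.
\end{lem}

\begin{proof}
Take a normal subgroup $\mathbb Z^k$ of finite index, with basis $a_1,\dots,a_k$. Use the normal form $a_1^{m_1}\cdots a_k^{m_k}t$, where $t$ lies in a fixed transversal. Encode this word as
\[
a^{p_1}\diamond a^{q_1}\diamond\cdots\diamond a^{p_k}\diamond a^{q_k}\diamond t,
\qquad m_i=p_i-q_i,\quad p_i,q_i\ge0,\quad p_iq_i=0.
\]
The encodings form a regular language, and decoding is rational. Once the transversal elements are chosen, a triangular equation becomes a fixed system of linear equations in the $p_i$ and $q_i$. After moving negative terms to the other side, these are word equations in variables constrained to $a^*$.
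\end{proof}

\section{Virtually direct products of hyperbolic groups}\label{vdp}

We use the following structure theorem.

\begin{lem}[{\cite[Lemma 3.5 and Proposition 4.4]{CHR}}]\label{CHR}
A group that is virtually a direct product of hyperbolic groups embeds with finite index in a group $(J_1\wr P_1)\times\cdots\times(J_k\wr P_k)$. Here each $P_i$ is a finite permutation group, and each $J_i$ is hyperbolic or finitely generated virtually abelian.
\end{lem}

\begin{proof}[Proof of Theorem A]
Every hyperbolic group has a regular geodesic normal form, such as the shortlex one. By Theorem \ref{hypenc} and Lemma \ref{abelian}, each $J_i$ in Lemma \ref{CHR} is encodable with respect to a regular quasigeodesic normal form. By Proposition \ref{closure}, so is $G$, over the given generating set. If $G$ is hyperbolic, Theorem \ref{hypenc} applies directly to any regular quasigeodesic normal form.

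By Lemma \ref{triang}, systems of equations and inequations in $G$ reduce to word equations. Parts (1) and (2) follow from Proposition \ref{quasilinear}, and part (3) from Proposition \ref{logspace}.
\end{proof}

The proof also allows constraints from any fixed finite family of regular languages, and hence from any fixed finite family of recognisable subsets of $G$.

\begin{cor}
Conclusions (1)--(3) of Theorem A hold for virtually free groups, for dihedral Artin groups, and for twisted word equations over a fixed alphabet.
\end{cor}

\begin{proof}
Finitely generated virtually free groups are hyperbolic. A dihedral Artin group is virtually the direct product of $\mathbb Z$ and a free group \cite[Section 2]{CHR}. For twisted equations, use Propositions \ref{untwist}, \ref{quasilinear} and \ref{logspace}.
\end{proof}

\begin{rmk}
Our reductions run in non-deterministic polynomial time. So if word equations with involution and fixed regular constraints are in $\mathsf{NP}$, then so is satisfiability in every group covered by Theorem A.
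\end{rmk}

The last sentence of Theorem A does not extend to direct products. The proof uses the fact, due to B\"uchi and Senger \cite{BS}, that counting two letters allows word equations to express multiplication.

\begin{proposition}\label{badnf}
The group $F(a,b)\times\mathbb Z^2$ has a regular quasigeodesic normal form for which some system of equations has a solution language that is not EDT0L.
\end{proposition}

\begin{proof}
Let $y,z$ be a basis of $\mathbb Z^2$. For a reduced word $w$, form $\hat w$ by inserting $y$ after each letter $a$, and $z$ after each letter $b$. Insert nothing after $a^{-1}$ and $b^{-1}$. The words $\hat wy^iz^j$, for $i,j\in\mathbb Z$, give a regular quasigeodesic normal form.

Consider $WW'=YZ$ with the constraints
\[
W\in\{ay,bz\}^*,\qquad W'\in\{a^{-1},b^{-1}\}^*,\qquad Y\in y^*,\qquad Z\in z^* .
\]
Its solutions have $W=\hat w$ for a positive word $w$, with $W'=w^{-1}$, and with $Y$ and $Z$ counting the letters $a$ and $b$ in $w$.

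Taking $Z=1$ lets us pass from $y^p$ to $a^{-p}$. Requiring $W$ to commute with $a^pb$ forces $w=(a^pb)^q$, and so gives $(Y,Z)=(y^{pq},z^q)$. The case $p=1$ converts between $y^q$ and $z^q$. Thus addition and multiplication of exponents in $y^*$ can be expressed by equations and constraints. By Matiyasevich's theorem \cite{Mat}, there is a system with constraints whose first variable ranges over a non-recursive subset of $y^*$.

EDT0L languages are recursive. They are closed under intersection with regular languages, and under projection to the first variable \cite[Section 3]{CE}. So the solution language of this system, with its constraints removed, is not EDT0L.
\end{proof}

\section{Finite index overgroups}\label{over}

We now prove Theorem B. As in Section \ref{hyp}, the plan is to lift solutions to a free group using a bounded number of relators per equation. This time there are infinitely many relators, but they can be described by twisted word equations.

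Fix a finite monoid presentation with alphabet $\Omega$ and relations $l_\rho=r_\rho$, for $\rho\in\Lambda$, in which equality with the empty word is undecidable. A finitely presented group with undecidable word problem provides one. Treat $\Lambda$ as a second alphabet, and let
\[
I=\Omega^*\cup\Omega^*\Lambda\Omega^* .
\]
Let $F$ be the free group on $\Omega\sqcup\Lambda\sqcup\{s,t\}$. For $i\in I$ put
\[
W_i=s\,i\,t,\qquad E_i=i\,W_i\,i,\qquad C=\langle E_i\mid i\in I\rangle .
\]
A \emph{block} in a reduced word is an occurrence of some $W_i^{\pm1}$. Distinct blocks cannot overlap.

\begin{lem}\label{malnormal}
The $E_i$ form a free basis of $C$. If $g\in F\setminus C$, then $gCg^{-1}\cap C=\{1\}$ and $CgC\ne Cg^{-1}C$.
\end{lem}

\begin{proof}
In a reduced product of the $E_i^{\pm1}$, no letter $s^{\pm1}$ or $t^{\pm1}$ cancels, since $ij^{-1}$ and $i^{-1}j$ are non-trivial for $i\ne j$. This proves the first claim. It also shows that the blocks of the resulting reduced word are exactly those of its factors.

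Let $Y$ be the subtree spanned by $C$ in the Cayley tree of $F$. By the above, every path in $Y$ labelled $W_i$ starts at a vertex in $Ci$. The axis of a non-trivial element of $gCg^{-1}\cap C$ lies in $Y\cap gY$, and contains such a path in one of its two directions. So $Ci$ meets $gCi$, and $g\in C$.

Finally, suppose $g^{-1}=cgc_1$ with $c,c_1\in C$ and $g\notin C$. Then $(gc)^2=c_1^{-1}c$ is a non-trivial element of $C$ that commutes with $gc\notin C$. This contradicts the previous paragraph.
\end{proof}

Define an automorphism $\theta$ of $C$ by
\[
\theta(E_w)=E_w^{-1},\qquad
\theta(E_{u\rho v})=E_{ul_\rho v}^{-1}\,E_{u\rho v}\,E_{ur_\rho v}
\qquad(u,v,w\in\Omega^*,\ \rho\in\Lambda).
\]
Then $\theta^2$ is the identity. Let $\iota$ be an element of order two acting on $C$ as $\theta$, and set
\[
G=F*_C\big(C\rtimes\langle\iota\rangle\big).
\]
This group is generated by $F$ and $\iota$. Let $H$ be the kernel of the map $G\to\langle\iota\rangle$ that kills $F$ and fixes $\iota$. Write $g'=\iota g\iota$ and $F'=\iota F\iota$. By Bass--Serre theory, $H=F*_CF'$, where $c'=\theta(c)$ for $c\in C$. So $H$ is the quotient of the free group $\mathbb F=F*F'$ by the \emph{relators}
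\[
E_i'\,\theta(E_i)^{-1},\qquad i\in I.
\]

\begin{lem}\label{conj}
For $u,v\in\Omega^*$, the involutions $E_u\iota$ and $E_v\iota$ are conjugate in $G$ if and only if $u$ and $v$ are equal in the monoid.
\end{lem}

\begin{proof}
The definition of $\theta$ gives
\[
E_{u\rho v}^{-1}\,(E_{ul_\rho v}\iota)\,E_{u\rho v}=E_{ur_\rho v}\iota,
\]
which proves one direction. For the other, edge stabilisers in the Bass--Serre tree of $G$ are torsion-free. So each of the two involutions fixes only the vertex corresponding to $C\rtimes\langle\iota\rangle$, and any conjugator lies in this subgroup.

Define $\chi\colon C\to\mathbb Z/2$ by $\chi(E_w)=1$ if $w\in\Omega^*$ equals $u$ in the monoid, and $\chi=0$ on the rest of the basis. Then $\chi\theta=\chi$, so $\chi$ extends to $C\rtimes\langle\iota\rangle$ with $\chi(\iota)=0$. Conjugacy now gives $\chi(E_v)=\chi(E_u)=1$.
\end{proof}

For $x,y\in\mathbb F$, write $x\approx_k y$ if $xy^{-1}$ is a product of at most $k$ conjugates of relators and their inverses. Note that $x\approx_ky$ implies $uxv\approx_kuyv$. The first step of the next proof is modelled on Brooks' counting quasimorphisms \cite{Bro}.

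\begin{lem}\label{section}
There is a section $\varsigma\colon H\to\mathbb F$ with $\varsigma(x)\varsigma(y)\approx_9\varsigma(xy)$ for all $x,y\in H$.
\end{lem}

\begin{proof}
For $g\in F'$, define $\sigma(g)\in\mathbb F$ by replacing every block $(W_i')^{\pm1}$ in the reduced word for $g$ by
\[
\big((i')^{-1}\,\theta(E_i)\,(i')^{-1}\big)^{\pm1}.
\]
Each replacement uses one relator, so $\sigma(g)$ represents $g$ in $H$. Also $\sigma(g^{-1})=\sigma(g)^{-1}$. By the description of blocks in Lemma \ref{malnormal}, $\sigma(c')=\theta(c)$ for $c\in C$. In other words, $\sigma$ rewrites each element of the amalgamated subgroup as the same element of $F$.

If a product $uv$ is reduced as written, at most one block crosses the join, so $\sigma(u)\sigma(v)\approx_1\sigma(uv)$. Given $g,h\in F'$, there are factorisations $g=pq$, $h=q^{-1}r$ and $gh=pr$ without cancellation. Hence
\begin{equation}\label{three}
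\sigma(g)\sigma(h)\approx_3\sigma(gh).
\end{equation}

By Lemma \ref{malnormal}, we can choose a set $U$ of representatives for the double cosets $CgC$, with $g\in F\setminus C$, that is closed under inversion. Each element of $F\setminus C$ is then uniquely $c_1uc_2$, with $u\in U$ and $c_1,c_2\in C$. By the normal form theorem for amalgams, each $x\in H$ is uniquely
\[
x=g_0u_1g_1\cdots u_kg_k,\qquad u_j\in U,\quad g_j\in F',\quad g_1,\dots,g_{k-1}\notin C .
\]
Set $\varsigma(x)=\sigma(g_0)u_1\sigma(g_1)\cdots u_k\sigma(g_k)$.

Let $y=h_0v_1h_1\cdots v_lh_l$ be written in the same form. If $k,l\ge1$ and $g_kh_0=1=u_kv_1$, delete $u_kg_k$ from $x$ and $h_0v_1$ from $y$. This changes neither $xy$ nor $\varsigma(x)\varsigma(y)$, so we may assume that no such deletion is possible. Put $g=g_kh_0$.

If $k=0$, $l=0$ or $g\notin C$, then $g_0\cdots u_k\,g\,v_1\cdots h_l$ is the expression for $xy$. One use of \eqref{three} finishes this case.

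Otherwise $g\in C$, and $u_k\sigma(g)v_1\in F$. This element is not in $C$, since uniqueness would then give $g=1$ and $u_k=v_1^{-1}$. So in $\mathbb F$ we have $u_k\sigma(g)v_1=\sigma(c_1)\,u\,\sigma(c_2)$, with $u\in U$ and $c_1,c_2$ in the amalgamated subgroup. The expression for $xy$ is
\[
g_0\cdots u_{k-1}\,(g_{k-1}c_1)\,u\,(c_2h_1)\,v_2\cdots h_l .
\]
Applying \eqref{three} to $g_kh_0$, $g_{k-1}c_1$ and $c_2h_1$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (2) follows from Lemma \ref{conj}.

For (1), write the given system in $H$ using triangular equations and equations $X=a$, where $a$ is a generator or the identity. Form a system in $\mathbb F$ by replacing $X=a$ with $X=\varsigma(a)$, and replacing $XY=Z$ with
\[
XY=\Big(\prod_{j=1}^9U_jR_jU_j^{-1}\Big)Z .
\]
Here the $U_j$ and $R_j$ are new variables for each equation, and each $R_j$ is required to be a relator, the inverse of a relator, or trivial. Every solution in $\mathbb F$ projects to a solution in $H$. By Lemma \ref{section}, every solution in $H$ arises in this way.

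Each relator is given by one of finitely many fixed expressions in words $u,v\in\Omega^*$ and their copies $u',v'$. Membership in $\Omega^*$ is a regular constraint on reduced words. The map $u\mapsto u'$ is a twist by the permutation swapping the two sets of generators. So the proof of Lemma \ref{tree}, applied to the Cayley tree with $N=\mathbb F$, reduces the system in $\mathbb F$ to twisted word equations of length $O(n)$. Propositions \ref{untwist} and \ref{quasilinear} now decide satisfiability in $\ns(n\log n)$. They also give an EDT0L system for the values of the original variables in $\mathbb F$, and these words represent exactly the solutions in $H$.
\end{proof}

\begin{rmk}
The construction uses infinitely many relators, and the language obtained is not restricted to one word per solution. It leaves open whether $H$ in Theorem B can be finitely presented, and whether it can have EDT0L solutions with respect to a normal form.
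\end{rmk}

\end{document}
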